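\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Noise-induced traps in stochastic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62L20, 60F10, 37C29, 37H30}
\keywords{Robbins--Monro algorithm, avoidance of traps, almost global stability, heteroclinic networks, rare events}

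\begin{abstract}
We study the Robbins--Monro algorithm with nondegenerate noise for vector fields whose trajectories converge to stable equilibria from almost every initial point. We show that the algorithm need not converge to these equilibria. For explicit cubic vector fields in $\R^4$, with hyperbolic equilibria and no periodic orbits, it converges with positive probability to a heteroclinic network that attracts only a Lebesgue null set. Every power-law step size admits such an example, and the failure persists under perturbations that preserve the coordinate hyperplanes. For each of our fields we find, up to its two endpoints, the exact window of step sizes for which trapping occurs. Both larger and smaller steps restore almost sure convergence. The proofs rest on sharp exponents for the probability of lingering near a saddle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

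\subsection{The setting, the question, and the goal of the paper.}
This paper concerns the long-term behavior of the Robbins--Monro algorithm \cite{RM51}
\begin{equation}\label{eq:RM}
X_{n+1}=X_n+\gamma_{n+1}\bigl(F(X_n)+\xi_{n+1}\bigr),
\end{equation}
where the steps $\gamma_n$ decrease to zero and $(\xi_n)$ is a martingale difference noise. On bounded time intervals, the late part of a run follows the ODE
\begin{equation}\label{eq:ODE}
\dot x=F(x).
\end{equation}
As a result, the limit set of a bounded run is internally chain transitive for \eqref{eq:ODE}, see \cite{Ben96,Ben99}. Many such sets are unstable. They are called traps, and one expects a nondegenerate noise to keep the algorithm out of them.

A substantial theory supports this expectation. Linearly unstable equilibria are avoided almost surely \cite{Pem90,BD96}; see \cite{RT23,QMMZ26} for recent versions. The same is true of linearly unstable periodic orbits \cite{BH95} and of normally hyperbolic repulsive sets \cite{Ben99,BF12}. It follows that the algorithm converges to a stable orbit if $F$ is Morse--Smale \cite{BH95}, and to stable equilibria if $F$ is cooperative and irreducible \cite{BF12}. Borkar \cite{Bor03} studies avoidance through lock-in probabilities, under additional hypotheses, and \cite{HMC21} applies the theory to min-max optimization. The recent counterexamples \cite{LH26,Li26} concern subgradient methods and depend on the nonsmoothness of the objective.

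In the smooth results, the algorithm avoids sets that almost every solution of the ODE avoids as well. The general form of this principle has, to our knowledge, been neither proved nor refuted:

\begin{quote}
Suppose that $F$ is smooth, its equilibria are hyperbolic, and Lebesgue almost every solution of \eqref{eq:ODE} converges to a stable equilibrium. If the noise is nondegenerate, does almost every bounded run of \eqref{eq:RM} converge to a stable equilibrium?
\end{quote}

Our goal is to show that the answer is negative, even for polynomial $F$, independent Gaussian noise and $\gamma_n=1/n$, and to determine which step sizes are affected.

\subsection{The main result: a window of trapped step sizes and the underlying reset mechanism.}
We work with a family $F_c$, $c\in(0,1/2]$, of cubic vector fields in $\R^4$. Each has two sinks, which attract \emph{every} point outside the four coordinate hyperplanes. Each also has a heteroclinic network $\Gamma$ made of six saddles and twelve connections. For steps $\gamma_n=gn^{-a}$, we find explicit thresholds $a_c$ and $g_c$ that separate three regimes (see Theorem~\ref{th:main} for the precise statement):
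\begin{enumerate}
\item if $a<a_c$, almost every bounded run converges to a sink;
\item if $a_c<a<1$, or $a=1$ and $g>g_c$, the algorithm converges to $\Gamma$ with positive probability;
\item if $a=1$ and $g<g_c$, almost every bounded run again converges to a sink.
\end{enumerate}
Both thresholds tend to zero with $c$, so no power-law schedule avoids all traps. For $c=1/4$, the second regime already contains all the classical schedules $\gamma_n=n^{-a}$, $1/2<a\le1$. The trap persists for all $C^1$-close vector fields that leave the coordinate hyperplanes invariant (Theorem~\ref{th:robust}). In particular, it persists in an open set of fields commuting with the coordinate reflections.

The trap is created by the noise. A deterministic orbit near $\Gamma$ stays longer at each saddle than at the previous one. One saddle has a weak additional unstable direction, and the growing stays let this direction win. The noise resets the strongly unstable coordinate to the level $\sqrt{\gamma_n}$, which shortens the stays and deprives the weak direction of the time it needs. Escape remains possible through an atypically long stay, whose probability is a power of $\gamma_n$. The threshold $a_c$ is where these probabilities stop being summable. The threshold $g_c$ is where the noise level falls fast enough for the deterministic mechanism to return.

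\subsection{Earlier work on noisy heteroclinic networks.}
Our field extends the three-dimensional cycle of \cite{ML75,GH88} by one coordinate. Competition between two unstable directions at a saddle of a cycle was studied in \cite{KS94}. The effect of noise on the time spent near a saddle was described in \cite{SH90} and established rigorously in \cite{Bak11}. Armbruster, Stone and Kirk \cite{ASK03} observed, through formal computations and simulations with constant noise, that noise can stabilize a cycle within a network. This is the closest precedent for our mechanism.

For diffusions with constant small noise, Bakhtin, Chen and Pajor-Gyulai \cite{BCP22} show that rare transitions in planar networks are realized by atypically long stays near saddles, at a polynomial cost. They estimate this cost by iterating a Gaussian approximation over blocks of time. See also \cite{BC21} for the exponent governing exits along a weak unstable direction. We use both the slowdown scenario and the iteration over blocks. The discrete-time estimates that we need, Lemmas~\ref{lem:repulsion} and~\ref{lem:hold}, are proved here in full.

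\subsection{The structure of the paper.}
Section~\ref{sec:det} describes the deterministic dynamics. Section~\ref{sec:main} states the theorems and explains the thresholds heuristically. Section~\ref{sec:lemmas} collects the lemmas on motion near the network. From them we derive trapping in Section~\ref{sec:trap} and escape in Section~\ref{sec:escape}. The lemmas are proved in Sections~\ref{sec:pathwise} and~\ref{sec:gauss}.

\section{The deterministic behavior}\label{sec:det}

\subsection{Notation and known facts}
We denote the flow of \eqref{eq:ODE} by $\varphi^t$ and the standard basis of $\R^4$ by $e_1,\dots,e_4$. We set
\[
B=\{|x|\le2\},\qquad y_j=x_j^2,\qquad s=y_1+y_2+y_3 .
\]
The index $j$ runs over $\{1,2,3,4\}$. The index $i$ runs over $\{1,2,3\}$ and is taken modulo~$3$.

A nonempty compact invariant set is \emph{internally chain transitive} (ICT) if the flow restricted to it has no proper attractor. We use the following facts from \cite[Sections 4--6]{Ben99}.
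\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The limit set of a bounded solution of \eqref{eq:ODE} is ICT. Suppose that $\sum\gamma_n=\infty$ and that, for some $p\ge2$, $\sup_n\E|\xi_n|^p<\infty$ and $\sum\gamma_n^{1+p/2}<\infty$. Then the limit set of \eqref{eq:RM} is a.s.\ ICT on the event that the run is bounded.
\item\label{F2} An ICT set is connected and is also ICT for the reversed flow. If it meets the basin of an attractor, it is contained in that attractor.
\item\label{F3} Let $V$ be continuous on an ICT set $\Lc$. Suppose that $V$ is constant along the orbits in a compact invariant subset $\Lc_0$, that it strictly increases along all other orbits, and that $V(\Lc_0)$ is finite. Then $\Lc=\Lc_0$ and $V$ is constant on $\Lc$.
\end{enumerate}

\subsection{The vector field}
Fix $c\in(0,1/2]$ and let $\mu=4/c$. The field $F_c$ has components $x_jf_j(x)$, where
\begin{equation}\label{eq:field}
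\begin{aligned}
f_i&=2-2y_i-(2+\mu)y_{i+1}-y_{i-1}-4y_4,\qquad i=1,2,3,\\
f_4&=2-(2-c)y_1-3y_2-3y_3-2y_4 .
\end{aligned}
\end{equation}
The points $\pm e_4$ are sinks. At $\pm e_i$ the eigenvalues are $-4$ along the axis, and
\[
f_{i+1}=1,\qquad f_{i-1}=-\mu,\qquad f_4=c_i,\qquad\text{where } c_1=c,\quad c_2=c_3=-1 .
\]
Let $H=y_1y_2y_3/s^3$. Direct computation gives
\begin{align}
\tfrac{d}{dt}|x|^2&\le4|x|^2(1-|x|^2),\label{eq:radial}\\
f_{i+1}-f_i&=y_i+\mu y_{i+1}-(1+\mu)y_{i-1},\label{eq:ratio}\\
f_4-(1-\tfrac c2)f_1-\tfrac c2f_2&=\tfrac c2(y_1+y_3)+(\mu-3)y_2+2y_4\ \ge\ \tfrac c2|x|^2,\label{eq:dominate}\\
\tfrac{d}{dt}H&=-(\mu-1)\frac Hs\sum_i(y_i-y_{i+1})^2.\label{eq:H}
\end{align}

By \eqref{eq:ratio}, the ratio $|x_{i+1}/x_i|$ grows exponentially in the plane spanned by $e_i$ and $e_{i+1}$. Hence each open quadrant of this plane contains exactly one connection from $\pm e_i$ to $\pm e_{i+1}$. We denote by $\Gamma$ the union of the six saddles $\pm e_i$ and these twelve connections.

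Choose $r_0\in(0,1)$ so that $f_j>1$ on $\{|x|\le r_0\}$ for all $j$. Choose $\rho>0$ so that the compact set
\begin{equation}\label{eq:basin}
\{s\le2\rho,\ r_0\le|x|\le2\}
\end{equation}
lies in the basins of $\pm e_4$. Both constants depend only on $c$. We set
\[
\Bc=\{x_1x_2x_3=0,\ s\ge2\rho,\ |x|\le1\},
\]
so that $\Gamma\subset\Bc$. The eight equilibria with $y_1=y_2=y_3=2/(5+\mu)$ and $x_4=0$ will be called \emph{central}.

\begin{proposition}\label{prop:det}
The following holds for $F=F_c$.
\begin{enumerate}
\item\label{det:conv} Every solution with $x_1x_2x_3x_4\ne0$ converges to $e_4$ or to $-e_4$.
\item\label{det:ict} Every ICT set is $\{0\}$, a sink, a central equilibrium, or a subset of $\Bc$.
\item\label{det:hyp} All equilibria are hyperbolic, only $\pm e_4$ are stable, and there are no periodic orbits.
\item\label{det:attr} The set $\Gamma$ is an attractor for the flow restricted to $\{x_4=0\}$.
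\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{det:conv} The solution is bounded by \eqref{eq:radial}. Suppose that its limit set $\omega$ is not a sink. We have $\omega\neq\{0\}$, since the coordinates grow near the origin. By \ref{F2}, $\omega$ avoids both $\{|x|\le r_0\}$ and \eqref{eq:basin}. Thus $s>2\rho$ on $\omega$.

By \eqref{eq:dominate}, the quantity $|x_4|\,|x_1|^{c/2-1}|x_2|^{-c/2}$ tends to infinity. (This is the classical elimination of a dominated mixed strategy, see \cite{HS98}.) Hence $\omega\subset\{x_1x_2=0\}$.

On $\omega$, consider $V=(y_1-y_2)/s$. It equals $y_1/(y_1+y_3)$ where $x_2=0$, and $-y_2/(y_2+y_3)$ where $x_1=0$. By \eqref{eq:ratio}, it strictly increases except on the three planes
\[
P_i=\{x_{i+1}=x_{i-1}=0\},
\]
on which it takes the values $1,-1,0$. By \ref{F3}, $\omega\subset P_i$ for one $i$, so $x_{i+1}/x_i\to0$. But \eqref{eq:ratio} gives $f_{i+1}-f_i\ge\rho$ near $\omega$, which is a contradiction.

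\eqref{det:ict} An ICT set $\Lc$ lies in $\{|x|\le1\}$ by \eqref{eq:radial}. If it is neither $\{0\}$ nor a sink, then $s>2\rho$ on $\Lc$, as above. By \eqref{eq:H} and \ref{F3} applied to $-H$, either $\Lc\subset\Bc$, or $y_1=y_2=y_3$ on $\Lc$. In the second case
\begin{equation}\label{eq:diag}
f_4-f_1=(\mu+c-3)y_1+2y_4
\end{equation}
is bounded below on $\Lc$ by a positive constant. Since $x_4/x_1$ is bounded on $\Lc$, this forces $x_4=0$. Then $\Lc$ lies on a ray from the origin, so it is a central equilibrium.

\eqref{det:hyp} The origin is a source. By \eqref{eq:ratio}, a nonzero equilibrium in $\{x_1x_2x_3=0\}$ lies in a plane $P_i$. Besides $\pm e_j$, this gives only the points with $y_i=1/2$ and $y_4=1/4$, for $i=2,3$. These are saddles within $P_i$, and their other eigenvalues are $1/2$ and $-\mu/2$. The remaining equilibria are central. There $f_4>0$ by \eqref{eq:diag}, and the other eigenvalues have real parts $-4$ and $(\mu-1)y_1$.

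By part~\eqref{det:ict} and \eqref{eq:ratio}, a periodic orbit would lie in some $P_i$. In the variables $(y_i,y_4)$ this is excluded by Dulac's criterion with the weight $(y_iy_4)^{-1}$.

\eqref{det:attr} The set $\{x_4=0,\ r_0\le|x|\le2,\ H\le1/54\}$ is a forward invariant compact neighborhood of $\Gamma$ in the hyperplane. By \eqref{eq:H}, $H$ vanishes on the $\alpha$-limit set of any complete orbit in this set, hence on the orbit itself. By \eqref{eq:ratio}, the orbit lies in $\Gamma$. So $\Gamma$ is the maximal invariant subset of this neighborhood.
\end{proof}

\begin{remark}\label{rem:euler}
The proof of part~\eqref{det:conv} also applies to any bounded run of \eqref{eq:RM} with $\xi\equiv0$ whose coordinates never vanish. Indeed, its limit set is ICT, and $\log|X^j_n|$ has increments $\gamma_{n+1}(f_j(X_n)+o(1))$. So the trapping described below is not an effect of discretization.
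\end{remark}

\section{The setting and the main result}\label{sec:main}

We write $X_n=(X^1_n,\dots,X^4_n)$ and assume the following.
\begin{enumerate}[label={\bf(\Alph*)}]
\item\label{A} The steps are $\gamma_n=gn^{-a}$, with $g>0$ and $a\in(0,1]$.
\item\label{Bn} The sequences $(X_n)$ and $(\xi_n)$ are adapted to a filtration $(\Fc_n)$, and
\[
\E[\xi_{n+1}\mid\Fc_n]=0,\qquad \E[\xi_{n+1}\xi_{n+1}^*\mid\Fc_n]=\Sigma(X_n),
\]
where $\Sigma$ is continuous and positive definite. For every $p$, the conditional moments $\E[|\xi_{n+1}|^p\mid\Fc_n]$ are bounded by a deterministic constant.
\item\label{C} The field $F$ is $C^1$ and leaves each coordinate hyperplane invariant. Thus its components are $x_jf_j(x)$ with continuous $f_j$.
\end{enumerate}
Condition~\ref{Bn} covers independent Gaussian noise, as well as bounded noise. No symmetry is required of the noise. Define
\[
\theta=\frac1c-1,\qquad a_c=\frac{2}{2+\theta}=\frac{2c}{1+c},\qquad
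q_c=\frac{1+\sqrt{1+4c}}{2c},\qquad g_c=\frac1{2(q_c-1)} .
\]
The number $q_c$ is the positive root of $cq^2=q+1$, and $2<q_c<\mu$.

\begin{theorem}\label{th:main}
Let $F=F_c$ and assume \ref{A} and \ref{Bn}.
\begin{enumerate}
\item\label{main:trap} Suppose that $a_c<a<1$, or that $a=1$ and $g>g_c$. Then there are numbers $p_m\to1$ such that
\[
\Pp\bigl(\dist(X_n,\Gamma)\to0\bigm|\Fc_m\bigr)\ge p_m\quad\text{on }\{|X_m-e_1|\le\sqrt{\gamma_m}\}.
\]
In particular, if the conditional laws of the noise have full support, then $\Pp(\dist(X_n,\Gamma)\to0)>0$ for every initial condition.
\item\label{main:escape} Suppose that $a<a_c$, or that $a=1$ and $g<g_c$. Then, a.s.\ on the event $\{\sup_n|X_n|<\infty\}$, the sequence $X_n$ converges to $e_4$ or to $-e_4$.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:det}, part~\eqref{main:trap} answers the question from the Introduction in the negative. For $c=1/4$ we have $a_c=2/5$ and $g_c=1/(2+4\sqrt2)\approx0.13$.

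\begin{theorem}\label{th:robust}
Let $c,a,g$ be as in Theorem~\ref{th:main}\,\eqref{main:trap}, and let $\eta>0$. If $F$ satisfies \ref{C} and is sufficiently close to $F_c$ in $C^1(B)$, then the following holds.
\begin{enumerate}
\item\label{rob:det} Every solution of \eqref{eq:ODE} starting in $B$ with $x_1x_2x_3x_4\neq0$ converges to one of two sinks near $\pm e_4$.
\item\label{rob:trap} Under \ref{A} and \ref{Bn}, there are numbers $p_m\to1$ with the following property. On $\{|X_m-e_1|\le\sqrt{\gamma_m}\}$, with conditional probability at least $p_m$, we have $\dist(X_n,\Gamma)\le\eta$ for all $n\ge m$, $X^4_n\to0$, and $X_n$ does not converge.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide the two critical cases $a=a_c$ and $(a,g)=(1,g_c)$. We make no claim about perturbations violating \ref{C}, which in general break the connections of $\Gamma$. Boundedness is assumed in Theorem~\ref{th:main}\,\eqref{main:escape} because a large noise value can make the recursion with a cubic drift diverge.
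\end{remark}

\noindent{\sc Heuristics for the thresholds} (not used in the proofs):
Suppose that each stay near a saddle is $q$ times longer than the previous one. Consider a cycle ending with a stay of length $T$ near $\pm e_1$. Over this cycle, $\log|x_4|$ changes by $T(c-q^{-1}-q^{-2})$, which is positive exactly when $q>q_c$. Without noise $q=\mu>q_c$, so the orbit leaves the network.

With noise of size $\e=\sqrt{\gamma_n}$, the expanding coordinate starts each stay at the level $\e$, so the stay lasts about $\log\e^{-1}$. If $a=1$, then $\e$ decays like $e^{-t/(2g)}$ in the time of the ODE. This gives $q=1+1/(2g)$ and the threshold $g_c$.

If $a<1$, then $q=1$, and $X^4$ returns to the level $\e$ in every cycle. To bring it to order one, a single stay near $\pm e_1$ must last $c^{-1}\log\e^{-1}$. This has probability about $\e^{\theta}$. The series $\sum_n\gamma_n^{1+\theta/2}$ converges exactly when $a>a_c$.

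\section{Motion near the network}\label{sec:lemmas}

\subsection{Some notation and conventions}
We set
\[
t_n=\gamma_1+\dots+\gamma_n,\qquad \e_n=\sqrt{\gamma_n},\qquad L_n=\log\e_n^{-1},\qquad
\kappa=\begin{cases}0,&a<1,\\ 1/(2g),&a=1.\end{cases}
\]
Durations are always measured by $t_n$. Condition~\ref{A} gives
\begin{equation}\label{eq:L}
L_{n+1}-L_n=(\kappa+o(1))\gamma_{n+1}.
\end{equation}

We use a small parameter $\delta>0$ and assume that $F$ satisfies \ref{C} and $\|F-F_c\|_{C^1(B)}\le\delta^2$. Then the functions $f_j$ differ from \eqref{eq:field} by at most $\delta^2$ on $B$, and $B$ is forward invariant.

Constants implied by $O(\delta)$ and $O(\delta^2)$ do not depend on $\delta$. Constants implied by $O(1)$, and those denoted by $C$, may depend on $\delta$, $F$ and the noise. None of them depends on time indices. We always choose $\delta$ small first, and then the starting index $m$ large. Estimates conditional on $\Fc_m$ extend to stopping times by conditioning on their value.

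We define
\[
S^j(p,n)=\sum_{r=p}^{n-1}\gamma_{r+1}f_j(X_r),\qquad
D^j_n=\min\bigl\{\log|X^j_n|^{-1},\ (1-\delta)L_n\bigr\},
\]
and call $D^j_n$ the \emph{depth} of the $j$-th coordinate.

\subsection{One coordinate}
The first lemma says that a coordinate above the noise level evolves multiplicatively.

\begin{lemma}\label{lem:track}
There are events $G_m\subset G_{m+1}$ such that $\Pp(G_m^c\mid\Fc_m)\le C_N\e_m^N$ for every $N$, and the following holds on $G_m$ for large $m$ and all $n\ge p\ge m$.
\begin{enumerate}
\item\label{tr:ode} If $X_p\in B$, then $|X_{p+1}-X_p|\le\e_p^{3/2}$. Moreover, for each fixed $T$, $|X_n-\varphi^{t_n-t_p}X_p|=o(1)$ as $m\to\infty$, uniformly over $X_p\in B$ and $t_n-t_p\le T$.
\item\label{tr:log} If $X_r\in B$ and $|X_r^j|\ge\e_r^{1-\delta}$ for $p\le r<n$, then
\[
\bigl|\log|X^j_n/X^j_p|-S^j(p,n)\bigr|\le\e_p^{\delta/4}(1+t_n-t_p).
\]
\item If $X_r\in B$ for $p\le r\le n$, then
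\begin{equation}\label{eq:depth}
D^j_n\ge\min_{p\le l\le n}\bigl\{d_l-S^j(l,n)-\delta(t_n-t_l)\bigr\}-2,
\end{equation}
where $d_p=D^j_p$, and $d_l=(1-\delta)L_l\ge d_p$ for $l>p$.
\end{enumerate}
\end{lemma}

The second lemma bounds the probability that an expanding coordinate stays small.

\begin{lemma}\label{lem:repulsion}
Let $K$ be a compact subset of the interior of $K'\subset B$, and let $b>0$. Suppose that, for some $j$ and $C_0$,
\begin{equation}\label{eq:expanding}
\int_0^uf_j(\varphi^vx)\,dv\ge bu-C_0\quad\text{whenever }\varphi^vx\in K'\text{ for all }v\in[0,u].
\end{equation}
Then for each $b'\in(0,b)$ there is $C$ such that, for large $m$, all $n\ge m$ and all $z>0$,
\[
\Pp\bigl(X_r\in K,\ |X_r^j|\le z\text{ for }m\le r\le n\bigm|\Fc_m\bigr)\le C(1+z/\e_m)\,e^{-b'(t_n-t_m)} .
\]
\end{lemma}

In this setting, given $h\in[0,1]$ and $\Lambda>0$, we call an index $n$ \emph{slow} if $X_r\in K$ and $|X_r^j|\le2\e_n^{1-h}$ for all $r\ge n$ with $t_r-t_n\le\Lambda L_n$. For $h=1$, the bound on $X^j_r$ is automatic.

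\begin{corollary}\label{cor:slow}
Suppose that $a\bigl(1+(b\Lambda-h)/2\bigr)>1$. Then the conditional probability, given $\Fc_m$, that some $n\ge m$ is slow tends to zero uniformly as $m\to\infty$. In particular, a.s.\ only finitely many indices are slow.
\end{corollary}

\begin{proof}
Choose $b'<b$ so that $p=b'\Lambda-h$ satisfies $a(1+p/2)>1$. Then $p>0$. Let $m_0=m$ and $m_{l+1}=\min\{n:t_n\ge t_{m_l}+1\}$.

Suppose that $n$ is slow, and let $m_l$ be the first of these indices with $m_l\ge n$. Starting from $m_l$, the process stays in $K$ with $|X^j|\le C\e_{m_l}^{1-h}$ for a time at least $\Lambda L_{m_l}-C$. By Lemma~\ref{lem:repulsion}, this has probability at most $C\e_{m_l}^p$. Finally,
\[
\sum_l\e_{m_l}^p\le\e_m^p+\sum_{n>m}\gamma_n^{1+p/2}\to0.\qedhere
\]
\end{proof}

\subsection{Sojourns}
Let $\Nc=\{x:\dist(x,\Bc)\le\delta^2\}$. On $\Nc$ we have $s\ge\rho$, $|x|\le1+\delta^2$ and $\min_i|x_i|\le\delta^2$. We use three nested regions around the plane $P_i$:
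\begin{gather*}
U_i=\{x\in\Nc:|x_{i\pm1}|\le\delta|x_i|\},\qquad K_i=\{x\in\Nc:|x_{i\pm1}|\le2\delta|x_i|\},\\
K_i'=\{x\in B:\ y_i\ge\rho/2,\ |x_{i\pm1}|\le3\delta\}.
\end{gather*}
Here the conditions are imposed for both signs. The set $K_i$ lies in the interior of $K_i'$. On $K_i'$, up to errors $O(\delta^2)$,
\begin{equation}\label{eq:edge}
\begin{aligned}
f_{i+1}&=f_i+y_i,& f_{i-1}&=f_i-\mu y_i,\\
f_4&=f_i+c_iy_i+2y_4,\qquad& y_i+2y_4&=1-f_i/2 .
\end{aligned}
\end{equation}

Along an orbit segment in $K_i'$, the integral of $f_i$ is the increment of $\log|x_i|$, so it is bounded. Therefore \eqref{eq:expanding} holds in the following cases.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $K=K_i$, $K'=K_i'$ and $b=c\rho/3$, either with $j=i+1$, or with $i=1$ and $j=4$.
\item\label{R2} $K=K_i\cap\{|x_4|\le\delta/2\}$, $K'=K'_i\cap\{|x_4|\le\delta\}$, $j=i+1$ and $b=1-O(\delta)$.
\end{enumerate}

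Suppose that $X_m\in\Nc$, and let $\zeta=\inf\{n\ge m:X_n\notin\Nc\}$. Let $\alpha_0$ be the first $n\ge m$ at which $X_n$ belongs to some $U_i$, and denote this $i$ by $i_0$. For $k\ge0$ and $i=i_k:=i_0+k$, set
\begin{align*}
\beta_k&=\inf\{n\ge\alpha_k:|X_n^{i+1}|>\delta|X^i_n|\},\\
\alpha_{k+1}&=\inf\{n\ge\beta_k:|X^i_n|\le\delta|X_n^{i+1}|\}.
\end{align*}
We call $[\alpha_k,\beta_k]$ the $k$-th \emph{sojourn}. For $\alpha_k\le p\le n\le\beta_k$, put
\[
\tau(p,n)=\sum_{r=p}^{n-1}\gamma_{r+1}(X^{i}_r)^2,\qquad
w(p,n)=2\sum_{r=p}^{n-1}\gamma_{r+1}(X^4_r)^2 .
\]
Finally, let
\[
T_k=\tau(\alpha_k,\beta_k),\qquad \ell_k=L_{\alpha_k},\qquad D_k=D^{i_k+1}_{\alpha_k}.
\]

\begin{lemma}\label{lem:sojourn}
For large $m$, the following holds on $G_m$ before time $\zeta$, with $i=i_k$.
\begin{enumerate}
\item\label{so:geom} The intervals $[m,\alpha_0]$ and $[\beta_k,\alpha_{k+1}]$ have duration $O(1)$, and each depth decreases by at most $O(1)$ on them. We have $X_{\alpha_k}\in U_i$, and $X_n\in K_i$ throughout the $k$-th sojourn. If $k\ge1$, then $|X^{i+1}_{\alpha_k}|\le\dist(X_{\alpha_k},\Bc)$.
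\item For $\alpha_k\le p\le n\le\beta_k$, with all quantities evaluated at $(p,n)$, we have $t_n-t_p\le2\tau/\rho$ and
\begin{equation}\label{eq:sums}
\begin{aligned}
S^{i+1}&=(1+O(\delta))\tau+O(1),& S^{i-1}&=-(\mu+O(\delta))\tau+O(1),\\
S^4&=(c_i+O(\delta))\tau+w+O(1),\quad& t_n-t_p&=(1+O(\delta))\tau+w+O(1).
\end{aligned}
\end{equation}
\item For $\alpha_k\le p\le\beta_k$,
\begin{equation}\label{eq:long}
\tau(p,\beta_k)\ge(1-O(\delta))D_p^{i+1}-O(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:rec}
\min\{D_{k+1},T_{k+1}\}\ge(1-O(\delta))\min\{\mu T_k,\ \ell_k+\kappa T_k\}-O(1).
\end{equation}
\end{enumerate}
\end{lemma}

The last lemma is a converse to Lemma~\ref{lem:repulsion}. It gives the cost of holding $X^2$ at the noise level while $X^4$ grows.

\begin{lemma}\label{lem:hold}
Let $a<1$ and $R\ge1$. Let $T$ be large enough, depending on $\delta$ and $R$, and set $p'=\min\{n:t_n\ge t_p+T\}$. Then, for large $p$, the following holds on $\{X_p\in K_1,\ |X^2_p|\le R\e_p\}$ with conditional probability at least $e^{-(1+O(\delta))T}$: either the process leaves $K_1$ by time $p'$, or
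\begin{equation}\label{eq:hold}
|X^2_{p'}|\le R\e_{p'}\quad\text{and}\quad |X^4_{p'}|\ge e^{(c-O(\delta))T}\max\{|X^4_p|,\e_p\}.
\end{equation}
\end{lemma}

\section{Trapping}\label{sec:trap}

Here we prove Theorem~\ref{th:robust} and Theorem~\ref{th:main}\,\eqref{main:trap}.

The proof of Proposition~\ref{prop:det}\,\eqref{det:conv} uses the invariance of the hyperplanes and the inclusion of \eqref{eq:basin} in the basins of the sinks. Apart from these, it uses only strict inequalities for the $f_j$ on compact subsets of $B$. All of this persists under $C^1$-small perturbations satisfying \ref{C}. This proves Theorem~\ref{th:robust}\,\eqref{rob:det}.

\subsection{The choice of constants}
We first choose $\Lambda>1$ and $d\in(c\Lambda,1)$ such that
\begin{equation}\label{eq:choice}
a\Bigl(1+\frac{\Lambda-1}2\Bigr)>1,\qquad (1-d\kappa)(2+\kappa)(1+\kappa\Lambda)>(c+d\kappa)\Lambda .
\end{equation}
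If $a_c<a<1$, then $\kappa=0$. Any $\Lambda<1/c$ close to $1/c$ works, with any $d\in(c\Lambda,1)$.

If $a=1$ and $g>g_c$, then $1+\kappa<q_c$. At $(\Lambda,d)=(1,c)$, the second inequality reads $2+\kappa>c(1+\kappa)^2$, which is true. So a nearby pair works. In both cases $d\kappa<1$ and $\mu>1+\kappa$.

Next, let $\delta$ be small, with $\delta<1-d$ and $\delta^2\le\eta$. By \eqref{eq:choice}, Corollary~\ref{cor:slow} applies in case \ref{R2} with $h=1$ and this $\Lambda$. Assume $|X_m-e_1|\le\e_m$. We work on the event that $G_m$ holds and no $n\ge m$ is slow, for any $i$. Its conditional probability tends to $1$ uniformly.

\subsection{Only the fourth coordinate can leave}
By Proposition~\ref{prop:det}\,\eqref{det:attr}, there are $\eta_1\in(0,\delta^2)$ and $T_*$ with the following property. An orbit of $F_c$ that starts in $\{x_4=0\}$ within $\eta_1$ of $\Gamma$ stays within $\delta^2/2$ of $\Gamma$, and it is within $\eta_1/2$ of $\Gamma$ after time $T_*$.

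Choose $\eta_0\le\min\{\delta/4,\delta^2\}$ so small that changing the field and the initial point by at most $\eta_0$ changes such an orbit by less than $\eta_1/4$ on $[0,T_*+1]$. Assume $\|F-F_c\|_{C^1(B)}\le\eta_0$, and let
\[
\zeta'=\inf\{n\ge m:|X^4_n|>\eta_0\}.
\]
Apply Lemma~\ref{lem:track}\,\eqref{tr:ode} on successive intervals of length $T_*$, each time comparing with the orbit of the projection of the current point to $\{x_4=0\}$. This gives
\begin{equation}\label{eq:lockin}
\dist(X_n,\Gamma)\le\delta^2,\qquad m\le n\le\zeta'.
\end{equation}
In particular, $X_n\in\Nc$ for these $n$. The estimates in the next two subsections are understood up to time $\zeta'$.

\subsection{The lengths of the sojourns}
We have $\alpha_0=m$, $i_0=1$ and $D_0=D^4_m=(1-\delta)\ell_0$. Since no index is slow, the $k$-th sojourn lasts at most $\Lambda\ell_k$. Also $w=O(\delta^2)\tau$, and terms $O(1)$ can be absorbed into $O(\delta)\ell_k$. By \eqref{eq:sums} and \eqref{eq:L},
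\begin{equation}\label{eq:upper}
T_k\le(\Lambda+O(\delta))\ell_k,\qquad \ell_{k+1}=\ell_k+\kappa T_k+O(\delta)\ell_k .
\end{equation}

We claim that, with a constant independent of $k$,
\begin{equation}\label{eq:lower}
T_k\ge(1-O(\delta))\ell_k .
\end{equation}
For $k=0$ this is \eqref{eq:long}. If $T_k\ge\ell_k/(\mu-\kappa)$, then the minimum on the right of \eqref{eq:rec} equals $\ell_k+\kappa T_k$. So \eqref{eq:upper} gives \eqref{eq:lower} for $k+1$. Since $\mu-\kappa>1$, this implies $T_{k+1}\ge\ell_{k+1}/(\mu-\kappa)$, and the induction continues.

\subsection{The depth of the fourth coordinate}
Within a sojourn, \eqref{eq:sums} gives $S^4(l,n)=c_i(t_n-t_l)+O(\delta)\ell_k$. We substitute this into \eqref{eq:depth}. Up to errors $O(\delta)\ell_k$, we obtain the following.
\begin{itemize}
\item If $i_k=1$, then $D^4_n\ge D^4_{\alpha_k}-cT_k$ on $[\alpha_k,\alpha_{k+1}]$. (If $\zeta'$ occurs during the sojourn, replace $T_k$ by $\Lambda\ell_k$.)
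\item If $i_k\ne1$, then $D^4_n\ge D^4_{\alpha_k}$ on $[\alpha_k,\alpha_{k+1}]$, and
\[
D^4_{\alpha_{k+1}}\ge\min\{D^4_{\alpha_k}+T_k,\ \ell_{k+1}\}.
\]
\end{itemize}
For the last bound, note that $L_l+t_{\beta_k}-t_l$ is affine in $t_l$ up to the same error. So its minimum is attained at an endpoint of the sojourn.

We now prove by induction that $D^4_{\alpha_k}\ge d\ell_k$ whenever $i_k=1$. This holds for $k=0$. If it holds for $k$, then, up to $O(\delta)\ell_k$,
\[
D^4_{\alpha_{k+3}}\ge\min\bigl\{d\ell_k-cT_k+T_{k+1}+T_{k+2},\ \ \ell_{k+2}+T_{k+2},\ \ \ell_{k+3}\bigr\}.
\]
By \eqref{eq:upper} and $d\kappa<1$, the last two entries exceed $d\ell_{k+3}$ by at least $(1-d-O(\delta))\ell_k$. By \eqref{eq:upper} and \eqref{eq:lower}, the first entry exceeds $d\ell_{k+3}$, up to $O(\delta)\ell_k$, by
\[
(1-d\kappa)(T_{k+1}+T_{k+2})-(c+d\kappa)T_k\ \ge\ (1-d\kappa)(2+\kappa)(\ell_k+\kappa T_k)-(c+d\kappa)T_k .
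\]
Divided by $\ell_k$, the right-hand side is an affine function of $T_k/\ell_k$. This function is positive at $0$ and, by \eqref{eq:choice}, at $\Lambda$. For small $\delta$, this completes the induction.

Consequently, when $i_k=1$,
\[
D^4_n\ge(d-c\Lambda-O(\delta))\ell_k,\qquad \alpha_k\le n\le\alpha_{k+3}.
\]
Since $\ell_k\ge L_m$ is large, $|X^4_n|$ cannot reach $\eta_0$. Thus $\zeta'=\infty$.

All sojourns are finite, so $\ell_k\to\infty$ and $X^4_n\to0$. The process visits each of the disjoint compact sets $U_1,U_2,U_3$ infinitely often, so it does not converge. With \eqref{eq:lockin}, this proves Theorem~\ref{th:robust}\,\eqref{rob:trap}.

If $F=F_c$, the limit set is a compact invariant subset of $\{x_4=0\}$ within $\delta^2$ of the attractor $\Gamma$. For small $\delta$, it therefore lies in $\Gamma$. Finally, if the noise has full support, then $\Pp(|X_m-e_1|\le\e_m)>0$ for every $m\ge1$. This proves Theorem~\ref{th:main}\,\eqref{main:trap}.\qed

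\section{Escape}\label{sec:escape}

Here we prove Theorem~\ref{th:main}\,\eqref{main:escape}. Throughout, $F=F_c$.

\subsection{Reduction to sojourns}
At the origin and at the central equilibria we have $f_4>0$. Lemma~\ref{lem:repulsion}, applied to small balls, shows that a.s.\ $X_n$ does not converge to any of them. By \ref{F1} and Proposition~\ref{prop:det}\,\eqref{det:ict}, it remains to show that $\Pp(\dist(X_n,\Bc)\to0)=0$. For this it suffices to show that, for large $m$, the event
\[
E_m=G_m\cap\{X_n\in\Nc\text{ for all }n\ge m\}\cap\{\dist(X_n,\Bc)\to0\}
\]
has probability zero.

Fix a large constant $M$, depending only on $c$ and $a$. Apply Corollary~\ref{cor:slow} in case \ref{R1} with $h=1$ and $\Lambda=M$. We find that, a.s.\ on $E_m$, all sojourns are finite and
\begin{equation}\label{eq:M}
t_{\beta_k}-t_{\alpha_k}\le M\ell_k\quad\text{for large }k.
\end{equation}
By Lemma~\ref{lem:sojourn}\,\eqref{so:geom}, $D_k\to\infty$ on $E_m$. Hence $T_k\to\infty$, by \eqref{eq:long}.

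\subsection{Small steps: the case \texorpdfstring{$a=1$, $g<g_c$}{a=1}}
Now $q=\min\{\mu,1+\kappa\}>q_c$, and in particular $\kappa>1$. We argue a.s.\ on $E_m$, for large $k$.

Apply Corollary~\ref{cor:slow} in case \ref{R1} with $h=2\delta$ and $\Lambda=12\delta/(c\rho)$. If the $k$-th sojourn lasts longer than $\Lambda\ell_k=O(\delta)\ell_k$, then within that time
\begin{equation}\label{eq:kick}
|X^j_r|\ge\e_{\alpha_k}^{1-2\delta}\quad\text{for some }r .
\end{equation}
This holds for $j=i_k+1$, and also for $j=4$ if $i_k=1$.

Take $j=i_k+1$. By Lemma~\ref{lem:track}\,\eqref{tr:log} and \eqref{eq:sums},
\[
\log|X^j_n|\ge-(1-2\delta)\ell_k+(1-O(\delta))\tau(r,n)-O(1)
\]
as long as $|X^j|$ remains above the level $\e_n^{1-\delta}$. This very bound keeps it above that level, so it holds up to $\beta_k$. Since $|X^j|\le2$, we get
\[
T_k\le(1+O(\delta))\ell_k .
\]
This bound is obvious for shorter sojourns. Substituting it into \eqref{eq:rec} and using $T_k\to\infty$, we obtain
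\begin{equation}\label{eq:geometric}
T_{k+1}\ge(q-O(\delta))T_k .
\end{equation}

The $k$-th sojourn lasts at most $2T_k/\rho$. So \eqref{eq:geometric} implies that $\ell_k=\kappa t_{\alpha_k}+O(1)$ is eventually at most a multiple of $T_k$, with a factor independent of $\delta$. Late sojourns therefore do last longer than $\Lambda\ell_k$. Hence \eqref{eq:kick} holds with $j=4$ at some late index $r$.

On $\Nc$ we have $f_4\ge2-3|x|^2\ge-1-O(\delta)$, while $L_n$ grows at rate $\kappa+o(1)>1$. By Lemma~\ref{lem:track}\,\eqref{tr:log}, it follows that $|X^4_n|\ge\e_n^{1-\delta}$ for all $n\ge r$. We can thus use that lemma from $r$ onward. With \eqref{eq:sums} and $T_k\to\infty$, it gives
\[
\log|X^4_{\beta_k}|\ge\log|X^4_{\alpha_{k_0}}|+\sum_{l=k_0}^k(c_{i_l}-O(\delta))T_l
\]
for a sufficiently large $k_0$ with $i_{k_0}=2$ and all $k\ge k_0$.

Group the terms into triples $(l-2,l-1,l)$ with $i_l=1$. By \eqref{eq:geometric}, each triple contributes at least
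\[
\bigl(c-q^{-1}-q^{-2}-O(\delta)\bigr)T_l .
\]
Since $q>q_c$, the coefficient is positive for small $\delta$. So $X^4$ is unbounded, which is impossible on $E_m$. Thus $\Pp(E_m)=0$.

\subsection{Large steps: the case \texorpdfstring{$a<a_c$}{a<ac}}
Now $\kappa=0$, and $L_n$ changes by $o(1)$ over any interval of duration $O(L_n)$. We first estimate the chance of escape in one cycle.

\begin{lemma}\label{lem:attempt}
For large $m$, on the event $\{\alpha_k<\zeta,\ i_k=3,\ X_{\alpha_k}\in U_3,\ D_k\ge\ell_k/2\}$,
\[
\Pp\bigl(\zeta<\infty,\ \zeta\le\beta_{k+1}\bigm|\Fc_{\alpha_k}\bigr)\ge\e_{\alpha_k}^{\,\theta+O(\delta)} .
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_k$, $\alpha'=\alpha_{k+1}$, $\e=\e_\alpha$ and $L=\ell_k$.

\emph{Step 1: bringing $X^2$ to the noise level.} Starting from $\alpha$, cut time into windows of duration between $1$ and $2$, as in Corollary~\ref{cor:slow}. Call a window \emph{quiet} if all partial sums of $\gamma_{r+1}\xi^2_{r+1}$ in it are at most $R_0\e$ in absolute value. Here $\xi^2$ is the second coordinate of the noise.

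By Doob's inequality, each window is quiet with conditional probability at least $1-C/R_0^2$. For large $R_0$, the first $\lceil(M+1)L\rceil$ windows are therefore all quiet with probability at least $\e^\delta$.

By Lemma~\ref{lem:repulsion} and the choice of $M$, the probability of staying in $K_3$ for a time $ML$ is at most $\e$. The same bound holds for $G_\alpha^c$. Hence, with probability at least $\e^\delta/2$, the event $G_\alpha$ holds, the windows are quiet, and $\min\{\zeta,\alpha'\}$ occurs within them.

On this event, suppose that $\alpha'<\zeta$. Then $X_{\alpha'}\in U_1$, and
\[
X^2_{\alpha'}=\Pi_\alpha X^2_\alpha+\sum_{r=\alpha}^{\alpha'-1}\Pi_{r+1}\gamma_{r+1}\xi^2_{r+1},\qquad
\Pi_r=\prod_{u=r}^{\alpha'-1}(1+\gamma_{u+1}f_2(X_u)).
\]
By \eqref{eq:sums} with $i=3$, we have $\Pi_r\le Ce^{-\rho(t_{\alpha'}-t_r)}$. By \eqref{eq:long}, $T_k\ge L/3$. Since $\mu\ge8$, \eqref{eq:sums} also gives $\Pi_\alpha\le\e$.

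In each window, the total variation of $r\mapsto\Pi_r$ is at most a constant times its maximum. Summation by parts in each window now gives
\begin{equation}\label{eq:floor}
|X^2_{\alpha'}|\le R\e_{\alpha'},
\end{equation}
with $R\ge1$ independent of $m$ and $k$.

\emph{Step 2: the slowdown.} Condition on $\Fc_{\alpha'}$, on the event where $\alpha'<\zeta$, $X_{\alpha'}\in U_1$ and \eqref{eq:floor} holds. Apply Lemma~\ref{lem:hold} on
\[
J=\lceil(\theta+A\delta)L/T\rceil
\]
consecutive blocks. The constant $A$, independent of $\delta$, is chosen below. With probability at least $\e^{\theta+O(\delta)}$, either \eqref{eq:hold} holds for all these blocks, or it holds until a block in which the process leaves $K_1$. Intersecting with $G_{\alpha'}$ does not change the form of this bound.

On $G_{\alpha'}$, \eqref{eq:depth} shows that $X^2=o(1)$ throughout any block that starts with $|X^2|\le R\e_n$. So the sojourn does not end during such a block. By Lemma~\ref{lem:sojourn}\,\eqref{so:geom}, leaving $K_1$ then means leaving $\Nc$, as desired.

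It remains to treat the case where \eqref{eq:hold} holds for all $J$ blocks. Let $p$ be the end of the last block. Since $c\theta=1-c$,
\[
D^2_p=(1-\delta)L_p,\qquad \log|X^4_p|\ge-\bigl(c-cA\delta+O(\delta)\bigr)L,
\]
where the constant in $O(\delta)$ does not depend on $A$ as long as $A\delta\le1$. In particular, $|X^4_p|$ is far above $\e_p^{1-\delta}$. By Lemma~\ref{lem:track}\,\eqref{tr:log} and \eqref{eq:sums},
\[
\log|X^4_n|\ge\log|X^4_p|+(c-O(\delta))\tau(p,n)-O(1)
\]
for $p\le n\le\beta_{k+1}$, $n<\zeta$. So the sojourn cannot last forever in $\Nc$.

If $\beta_{k+1}<\zeta$, then $\tau(p,\beta_{k+1})\ge(1-O(\delta))L$ by \eqref{eq:long}. This gives
\[
\log|X^4_{\beta_{k+1}}|\ge(cA\delta-O(\delta))L .
\]
For large $A$, this contradicts $|X^4|\le2$. Thus $\zeta$ is finite and $\zeta\le\beta_{k+1}$. Multiplying the probabilities from the two steps finishes the proof.
\end{proof}

On $E_m$, \eqref{eq:long}, \eqref{eq:rec} and $D_k\to\infty$ give
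\[
D_{k+1}\ge\min\{2D_k,\ 3\ell_k/4\}\quad\text{for large }k.
\]
By \eqref{eq:M}, $\ell_{k+1}-\ell_k\to0$. Hence $D_k\ge\ell_k/2$ eventually, and Lemma~\ref{lem:attempt} applies to every late $k$ with $i_k=3$.

Since $a<a_c$, we can take $\delta$ so small that the exponent $\theta'=\theta+O(\delta)$ in that lemma satisfies $a(1+\theta'/2)<1$. By \eqref{eq:M}, a late cycle lasts $O(\ell_k)$. Therefore, a.s.\ on $E_m$, for some $n_0$,
\[
\sum_{k:\,i_k=3}\e_{\alpha_k}^{\theta'}\ge\frac1C\sum_{n\ge n_0}\frac{\gamma_n^{1+\theta'/2}}{L_n}=\infty .
\]
The event in Lemma~\ref{lem:attempt} is measurable with respect to $\Fc_{\alpha_{k+3}}$. By L\'evy's conditional Borel--Cantelli lemma \cite[Chapter 2]{HH80}, adapted events a.s.\ occur infinitely often where the sum of their conditional probabilities diverges. But $\zeta=\infty$ on $E_m$, so none of these events occurs there. Thus $\Pp(E_m)=0$, and Theorem~\ref{th:main} is proved.\qed

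\section{Proofs of the pathwise lemmas}\label{sec:pathwise}

\subsection{Proof of Lemma~\ref{lem:track}}
Let $\Delta^j_{r+1}=\gamma_{r+1}\xi^j_{r+1}/X^j_r$ if $|X_r^j|\ge\e_r^{1-\delta}$, and $\Delta^j_{r+1}=0$ otherwise. Define $G_m$ as the event that, for all $j$, all $p\ge m$ and all $n$ with $0\le t_n-t_p\le2$,
\[
|\xi_{p+1}|\le\e_p^{-\delta/4},\qquad
\Bigl|\sum_{r=p}^{n-1}\gamma_{r+1}\xi_{r+1}\Bigr|\le\e_p^{1/2},\qquad
\Bigl|\sum_{r=p}^{n-1}\Delta^j_{r+1}\Bigr|\le\e_p^{\delta/2}.
\]
Both sums are martingales in $n$. By \ref{Bn} and Burkholder's inequality, the conditional $L^N$ norms of their maxima are at most $C_N\e_p$ and $C_N\e_p^{\delta}$, respectively. So, for a given $p$, the conditions fail with probability at most $C_N\e_p^{N\delta/4}$. Since $\e_p$ is a negative power of $p$ up to a constant, and $N$ is arbitrary, summation over $p\ge m$ gives the bound on $\Pp(G_m^c\mid\Fc_m)$.

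Part (1) follows from the first two conditions and Gronwall's lemma.

For part (2), note that $(\Delta^j_{r+1})^2\le\gamma_{r+1}\e_r^{3\delta/2}$ on $G_m$. Therefore
\begin{align*}
\log|X^j_{r+1}/X^j_r|&=\log\bigl(1+\gamma_{r+1}f_j(X_r)+\Delta^j_{r+1}\bigr)\\
&=\gamma_{r+1}f_j(X_r)+\Delta^j_{r+1}+O(\gamma_{r+1}\e_r^{3\delta/2}).
\end{align*}
Sum over $r$, cutting $[p,n]$ into at most $1+t_n-t_p$ pieces of duration at most $2$.

For part (3), let $l$ be the last index in $[p,n]$ with $|X^j_l|<\e_l^{1-\delta}$. If there is no such index, apply part (2) on $[p,n]$. If $l=n$, then $D^j_n=d_n$. Otherwise $|X^j_{l+1}|\le2\e_l^{1-\delta}$ by part (1), and we apply part (2) on $[l+1,n]$.\qed

\subsection{Proof of Lemma~\ref{lem:sojourn}}
(1) Say that $x\in\Nc$ is \emph{in transit from $i$} if
\[
|x_{i-1}|\le\delta^2,\qquad \delta/2\le|x_{i+1}/x_i|\le2/\delta .
\]
At such a point, $|x_i|$ and $|x_{i+1}|$ are at least $\delta\sqrt\rho/4>2\delta^2$. Also $f_{i+1}-f_i\ge\rho/2$, by \eqref{eq:ratio}. The steps of the process are $o(1)$, and one of the first three coordinates is at most $\delta^2$ on $\Nc$. So the bound $|X^{i-1}|\le\delta^2$ persists as long as the ratio stays in the indicated range.

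By Lemma~\ref{lem:track}\,\eqref{tr:log}, during a transit $\log|X^{i+1}/X^i|$ grows at rate at least $\rho/3$, up to an additive error $o(1)$. Starting from a value at least $\delta$, the ratio thus stays above $\delta/2$ and reaches $1/\delta$ in time $O(1)$. At that moment the process is in $U_{i+1}$. The smallest of its first three coordinates is $X^{i-1}$, which is therefore at most $\dist(X,\Bc)$ in absolute value.

Every point of $\Nc\setminus\bigcup_iU_i$ is in transit from some $i$, with ratio in $(\delta,1/\delta)$. So the preceding argument covers $[m,\alpha_0]$. It covers $[\beta_k,\alpha_{k+1}]$ as well, once we know that $X_{\beta_k}\in K_i$. The claim on depths follows from \eqref{eq:depth}.

To see that the process stays in $K_i$ during the sojourn, suppose that $|X^{i-1}/X^i|$ climbs from $\delta$ to $2\delta$. On the last stretch of this climb, both coordinates are bounded below, and $f_{i-1}-f_i\le-\rho$ by \eqref{eq:edge}. This contradicts Lemma~\ref{lem:track}\,\eqref{tr:log}.

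(2) On $K_i$ we have $\rho/2\le y_i\le4$. Hence $t_n-t_p\le2\tau/\rho$. By Lemma~\ref{lem:track}\,\eqref{tr:log}, also $S^i(p,n)=O(\delta)\tau+O(1)$. Summing \eqref{eq:edge} along the sojourn gives \eqref{eq:sums}.

(3) At time $\beta_k$, the depth of $X^{i+1}$ is $O(1)$. So \eqref{eq:depth} and \eqref{eq:sums} give
\[
O(1)\ge D^{i+1}_p-(1+O(\delta))\tau(p,\beta_k),
\]
which is \eqref{eq:long}.

Next, apply \eqref{eq:depth} to $X^{i-1}$ on $[\alpha_k,\beta_k]$. Since $D^{i-1}_{\alpha_k}\ge-1$, the term $l=\alpha_k$ is at least $(\mu-O(\delta))T_k-O(1)$. For $l>\alpha_k$, \eqref{eq:L} and \eqref{eq:sums} bound the corresponding term from below by
\begin{multline*}
(1-O(\delta))\bigl(\ell_k+\kappa\,\tau(\alpha_k,l)+\mu\,\tau(l,\beta_k)\bigr)-O(1)\\
\ge(1-O(\delta))\bigl(\ell_k+\min\{\kappa,\mu\}T_k\bigr)-O(1).
\end{multline*}
Since $i-1=i_{k+1}+1$, this and part (1) give the bound on $D_{k+1}$ in \eqref{eq:rec}. The bound on $T_{k+1}$ then follows from \eqref{eq:long}.\qed

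\section{Gaussian approximation and the cost of a slowdown}\label{sec:gauss}

\subsection{One block}
Fix $T\ge1$ and let $m'=\min\{n:t_n\ge t_m+T\}$. For $x\in B$, define
\[
\pi_j(u,x)=\exp\int_0^uf_j(\varphi^vx)\,dv,\qquad
Q_T(x)_{jl}=\int_0^T\frac{e^{-2\kappa u}\,\Sigma_{jl}(\varphi^ux)}{\pi_j(u,x)\pi_l(u,x)}\,du .
\]
Since $Q_T\ge Q_1$, these matrices are positive definite uniformly in $T\ge1$ and $x\in B$.

\begin{lemma}\label{lem:clt}
On $\{X_m\in B\}$ there is a random vector $Z$ with $\E[|Z|^2\mid\Fc_m]\le C(T)$ such that, on $G_m$,
\begin{equation}\label{eq:block}
X^j_{m'}=(1+o(1))\,\pi_j(T,X_m)\,\bigl(X^j_m+\e_mZ_j\bigr).
\end{equation}
The Prokhorov distance between the conditional law of $Z$ and the centered Gaussian law with covariance $Q_T(X_m)$ is $o(1)$. Both $o(1)$ terms are uniform as $m\to\infty$.
\end{lemma}

\begin{proof}
Replace $f_j$ by zero outside $\{|x|\le3\}$. On $G_m$, the process does not leave this ball before $m'$. Set
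\[
\Pi_j(n)=\prod_{r=m}^{n-1}(1+\gamma_{r+1}f_j(X_r)),\qquad
Z_j=\frac1{\e_m}\sum_{r=m}^{m'-1}\frac{\gamma_{r+1}\xi^j_{r+1}}{\Pi_j(r+1)} .
\]
On $G_m$ we have $X^j_{m'}=\Pi_j(m')(X^j_m+\e_mZ_j)$. Lemma~\ref{lem:track}\,\eqref{tr:ode} gives $\Pi_j(n)=(1+o(1))\pi_j(t_n-t_m,X_m)$ for $n\le m'$. This proves \eqref{eq:block}.

The variable $\Pi_j(r+1)$ is $\Fc_r$-measurable, and it is bounded above and below by positive constants depending on $T$. So $Z$ is a sum of martingale differences with bounded total variance. The sum of their conditional third absolute moments is at most $C(T)\e_m$. The predictable covariance of $Z$ has entries
\[
\sum_{r=m}^{m'-1}\gamma_{r+1}\,\frac{\gamma_{r+1}}{\gamma_m}\,\frac{\Sigma_{jl}(X_r)}{\Pi_j(r+1)\Pi_l(r+1)} .
\]
By \eqref{eq:L}, on $G_m$ this equals $Q_T(X_m)_{jl}+o(1)$.

We now use the martingale central limit theorem \cite[Corollary 3.1]{HH80}. It states that a martingale difference array has a Gaussian limit if it satisfies the conditional Lindeberg condition and its predictable variance converges in probability to a constant. It applies along every sequence of indices $m\to\infty$ and histories with $X_m$ convergent. Compactness of $B$ gives the uniformity.
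\end{proof}

\subsection{Proof of Lemma~\ref{lem:repulsion}}
Choose $\sigma\in(0,1)$ and $b''<b$ with $\sigma b''>b'$. Put $V(y)=(1+|y|)^{-\sigma}$ and $Y_n=X^j_n/\e_n$. Let $I$ be the indicator of the event that $X_r\in K$ for $m\le r\le m'$. We claim that there is $C_1$, \emph{independent of $T$}, such that for large $m$
\begin{equation}\label{eq:contract}
\E[V(Y_{m'})I\mid\Fc_m]\le C_1A^{-\sigma}V(Y_m),\qquad A=e^{(b+\kappa)T-C_0-1}.
\end{equation}

We may assume $X_m\in K$. Then $|Y_m|\le2/\e_m$, so for large $m$ the contribution of $G_m^c$ is at most $A^{-\sigma}V(Y_m)$.

If the orbit of $X_m$ leaves $K'$ during $[0,T]$, then $I=0$ on $G_m$, by Lemma~\ref{lem:track}\,\eqref{tr:ode}. Otherwise \eqref{eq:expanding}, \eqref{eq:L} and \eqref{eq:block} give
\[
|Y_{m'}|\ge A\,|Y_m+Z_j|\quad\text{on }G_m .
\]
In that case \eqref{eq:expanding} also bounds $Q_T(X_m)_{jj}$ from above, uniformly in $T$. Let $Z'$ be a centered Gaussian variable with this variance. Since $\sigma<1$,
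\[
\E V(A(y+Z'))\le A^{-\sigma}\E|y+Z'|^{-\sigma}\le C_2A^{-\sigma}V(y),\qquad y\in\R,
\]
with $C_2$ independent of $T$. By Lemma~\ref{lem:clt}, the same bound with $2C_2$ holds for $Z_j$ when $m$ is large, uniformly over $y$ in any fixed bounded set.

For large $|y|$, Chebyshev's inequality gives
\[
\E[V(A(y+Z_j))\mid\Fc_m]\le(A|y|/2)^{-\sigma}+4C(T)y^{-2}\le5A^{-\sigma}V(y).
\]
Here the threshold on $|y|$ depends on $T$ but not on $m$. This proves \eqref{eq:contract}.

Now fix $T$ so large that $C_1A^{-\sigma}\le e^{-\sigma(b''+\kappa)(T+1)}$. Iterate \eqref{eq:contract} over the complete blocks contained in $[m,n]$. Let $n'$ be the end of the last one, so that $t_n-t_{n'}\le T+1$. We get
\[
\E\bigl[V(Y_{n'});\ X_r\in K\text{ for }m\le r\le n'\bigm|\Fc_m\bigr]\le e^{-\sigma(b''+\kappa)(t_{n'}-t_m)} .
\]
If $|X^j_{n'}|\le z$, then by \eqref{eq:L}
\[
V(Y_{n'})\ge(1+z/\e_m)^{-1}e^{-\sigma(\kappa+o(1))(t_{n'}-t_m)} .
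\]
Markov's inequality completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:hold}}
Let $x=X_p$. If the orbit of $x$ leaves $K_1'$ during $[0,T]$, then the process leaves $K_1$ on $G_p$, and we are done.

Suppose that the orbit stays in $K_1'$. By \eqref{eq:edge}, on $K_1'$ we have
\[
f_1+\rho/3\le f_2\le f_1/2+1+O(\delta),\qquad f_4\ge(1-c/2)f_1+c-O(\delta).
\]
The integral of $f_1$ along the orbit is bounded. So, for $u\le T$,
\[
C^{-1}e^{\rho u/3}\le\pi_2(u,x)\le Ce^{(1+O(\delta))u},\qquad \pi_4(u,x)\ge C^{-1}e^{(c-O(\delta))u},
\]
with $C$ independent of $T$. Consequently, the block of $Q_T(x)$ corresponding to the coordinates $2$ and $4$ has eigenvalues bounded above and below, uniformly in $T$.

Consider the event
\begin{equation}\label{eq:rectangle}
\bigl|X^2_p/\e_p+Z_2\bigr|<\frac{R}{4\pi_2(T,x)},\qquad 1<Z_4\operatorname{sgn}X^4_p<2,
\end{equation}
where $\operatorname{sgn}0=1$. This rectangle lies in a bounded set that does not depend on $T$. On that set, the Gaussian density of $(Z_2,Z_4)$ is bounded below uniformly in $T$. So the Gaussian probability of \eqref{eq:rectangle} is at least $C^{-1}e^{-(1+O(\delta))T}$, where $C$ now depends on $R$ as well.

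Fix $T$ so large that these constants are absorbed by a factor $e^{\delta T}$. By Lemma~\ref{lem:clt}, for large $p$ the intersection of \eqref{eq:rectangle} with $G_p$ has conditional probability at least $e^{-(1+O(\delta))T}$. On this intersection, \eqref{eq:block} and $\e_{p'}/\e_p\to1$ give
\[
|X^2_{p'}|\le R\e_p/2\le R\e_{p'},\qquad |X^4_{p'}|\ge\tfrac12\pi_4(T,x)\bigl(|X^4_p|+\e_p\bigr).
\]
This implies \eqref{eq:hold}.\qed

\end{document}
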